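\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the local law and eigenvalue pairing for perturbed banded Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke and Wood proved a local law, a pairing with classical locations, and a Wasserstein rate of convergence for the eigenvalues of a banded Toeplitz matrix with a small random perturbation. We derive these results from one deterministic inequality, which compares an arbitrary matrix with a normal one. The pairing needs this inequality only for the test function $|z|^2$, since that statistic measures the departure from normality. The argument also gives an explicit rate and removes a non-concentration hypothesis on the symbol. A separate calculation of a few lines shows that a Jordan block perturbed by small signs has no eigenvalue near the origin, however the signs are chosen.
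\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of two normal matrices can be matched so that the total squared displacement is at most the squared Frobenius distance between the matrices \cite{HW}. This fails badly if only one of the two is normal. Let $\J$ be the $n\times n$ nilpotent Jordan block, with $\J_{i,i+1}=1$ and all other entries zero. Changing its $(n,1)$-entry to $1$ produces a unitary matrix and moves the whole spectrum from the origin to the $n$-th roots of unity.

A small random perturbation of $\J$ also sends most of the eigenvalues to the unit circle \cite{DH,GWZ}. O'Rourke and Wood \cite{OW} showed that these eigenvalues follow the roots of unity quantitatively, down to small scales, and they extended this to banded Toeplitz matrices. Our purpose is to give a short proof of their theorems.

\subsection{The Jordan block as an example}

The following is \cite[Theorem 1.1]{OW}, in a somewhat stronger form. The implicit constants may depend on all the parameters that are held fixed.

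\begin{theorem}[Main results for $\J$]\label{thm:main}
Let $E$ be an $n\times n$ matrix of independent uniform random signs. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\J+n^{-\gamma}E$, and let $\lambda_1',\dots,\lambda_n'$ be the $n$-th roots of unity.
\begin{enumerate}[(i)]
\item (local law) Fix a smooth, compactly supported $\varphi:\C\to\C$, a point $z_0\in\C$, and $a\ge0$. If $\gamma\ge a+3/2$, then with probability $1-o(1)$,
\[
\Big|\sum_{j=1}^n\varphi\big(n^a(\lambda_j-z_0)\big)-\sum_{j=1}^n\varphi\big(n^a(\lambda_j'-z_0)\big)\Big|=O(\log n).
\]
\item (pairing) If $\gamma>1/2$ and $p\ge1$, then with probability $1-o(1)$ some permutation $\sigma$ satisfies
\[
\Big(\frac1n\sum_{j=1}^n|\lambda_j-\lambda'_{\sigma(j)}|^p\Big)^{1/p}=O\bigg(\Big(\frac{\log n}{n}+n^{1/2-\gamma}\Big)^{1/\max\{p,2\}}\bigg).
\]
\item (distance) If $\gamma\ge5/2$, then $\max_i\min_j|\lambda_i'-\lambda_j|=O(\log n/n)$ with probability $1-o(1)$.
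\item (inliers) If $\gamma\ge3/2$ and $0<r_0<1$, then with probability $1-o(1)$ the disk $|z|\le r_0$ contains $O(\log n)$ eigenvalues. If $\gamma>1$ and $n$ is large enough in terms of $\gamma$, then the disk $|z|\le1/4$ contains no eigenvalue, for every choice of the signs.
\end{enumerate}
\end{theorem}

In \cite{OW}, part (i) is stated for $\gamma\ge a+2$, part (ii) with an unspecified rate $n^{-\eps}$, and part (iii) for $\gamma\ge3$ with the bound $\log^{1+\eps}n/n$. The two claims of (iv) are stated there for $\gamma\ge2$ and $\gamma\ge5$, the second with $O_\eps(1)$ eigenvalues in the disk of radius $1/4-\eps$. We also prove the general theorems behind this example, which concern the following matrices.

\begin{definition}[Banded Toeplitz matrix]
Given complex numbers $\{a_j\}_{j\in\mathbb Z}$ and an integer $0\le k<n/2$, the \emph{Toeplitz matrix truncated at $k$} is the $n\times n$ matrix $A$ with $A_{ij}=a_{i-j}$ for $|i-j|\le k$ and $A_{ij}=0$ otherwise. Its \emph{symbol} is $f(\omega)=\sum_{|j|\le k}a_j\omega^j$. Its \emph{classical locations} $\lambda_1',\dots,\lambda_n'$ are the values of $f$ at the $n$-th roots of unity.
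\end{definition}

For $A=\J$ we have $k=1$ and $f(\omega)=\omega^{-1}$, so the two uses of $\lambda_j'$ agree.

\subsection{Contribution and comparison with the original proof}

Theorems \ref{thm:esm}, \ref{thm:rate} and \ref{thm:local} below contain Theorems 3.1, 4.1 and 6.1 of \cite{OW}, respectively. No result of \cite{OW} is used. There are three simplifications.

First, the proofs in \cite{OW} pass through an intermediate matrix, with separate principles for low-rank and small-norm perturbations, and they recover linear statistics by Monte Carlo sampling. We compare the perturbed matrix directly with a circulant in one deterministic estimate, Theorem \ref{thm:compare}.

Second, the pairing is built in \cite{OW} by cutting the plane into small squares, counting eigenvalues in each with smoothed indicators, and matching square by square. This requires a non-concentration hypothesis on the classical locations. We use one test function, and the Hoffman--Wielandt inequality supplies the matching.

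Third, the deterministic claim in Theorem \ref{thm:main}(iv) is obtained in \cite{OW} from two-sided bounds on least singular values, developed over two appendices. We read it off from the eigenvalue equation.

From random matrix theory we quote only the standard norm and least singular value bounds in Theorem \ref{thm:lsv}. The same least singular value bounds are quoted in \cite{OW}. They serve to check that specific ensembles are admissible, and they are not used in proving Theorems \ref{thm:compare}, \ref{thm:pair}, \ref{thm:esm} and \ref{thm:rate} or Proposition \ref{prop:inlier}. We do not revisit the side results of \cite{OW} on multiplicative noise or on very small $n$.

\subsection{Organization of the paper}

Section \ref{sec:tools} states the two deterministic tools, whose proofs are in Appendix \ref{sec:app}. Sections \ref{sec:esm}--\ref{sec:local} treat the limiting measure, the pairing, the deterministic inlier bound and the local law. Part (ii) of Theorem \ref{thm:main} is proved in Section \ref{sec:rate}, the second claim of (iv) in Section \ref{sec:det}, and the rest in Section \ref{sec:local}.

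\section{Notation and tools}\label{sec:tools}

\subsection{Notation}

An $n\times n$ matrix $X$ has eigenvalues $\lambda_j(X)$, singular values $s_1(X)\ge\dots\ge s_n(X)$, spectral norm $\|X\|$, Frobenius norm $\|X\|_2$, and empirical spectral measure $\mu_X=\frac1n\sum_j\delta_{\lambda_j(X)}$. We write $X-z$ for $X-zI$, and we set
\[
d_p(X,Y):=\min_\sigma\Big(\frac1n\sum_{j=1}^n|\lambda_j(X)-\lambda_{\sigma(j)}(Y)|^p\Big)^{1/p},
\]
with the minimum taken over permutations. The $L^1$-Wasserstein distance is $W_1$. The open disk with center $z$ and radius $\rho$ is $B(z,\rho)$, the area of a set $D\subset\C$ is $|D|$, and $\log_+=\max\{\log,0\}$. The random variable $U$ is uniform on the unit circle. In probabilistic statements we may always assume that $n$ is large.

\subsection{Tools}

We use Weyl's inequality \cite[Theorem 3.3.16]{HJ},
\begin{equation}\label{eq:weyl}
s_{i+j-1}(X+Y)\le s_i(X)+s_j(Y)\qquad(i+j-1\le n),
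\end{equation}
and the Hoffman--Wielandt inequality \cite{HW}, which says that $n\,d_2(X,Y)^2\le\|X-Y\|_2^2$ for normal $X$ and $Y$.

Both of our tools concern an arbitrary $n\times n$ matrix $M$, a \emph{normal} $n\times n$ matrix $N$, a disk $D$, and numbers $0<\tau\le\eps$. Put
\begin{equation}\label{eq:rbeta}
r:=\#\{j:s_j(M-N)>\eps\},\qquad \beta:=\frac{|\{z\in D:s_n(M-z)<\tau\}|}{|D|}.
\end{equation}
Thus $\beta$ is the fraction of $D$ covered by the $\tau$-pseudospectrum of $M$. If $M$ is random, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\E\beta=\frac1{|D|}\int_D\Prob\big(s_n(M-z)<\tau\big)\,d^2z .
\end{equation}

\begin{theorem}[Comparison with a normal matrix]\label{thm:compare}
Let $D=B(z_0,\rho)$. Suppose that $T\ge\tau$ and that $\|M-z\|,\|N-z\|\le T$ for all $z\in D$, and set $H:=\log(T/\tau)$. Then every smooth $\varphi$ with compact support in $D$ satisfies
\[
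\Big|\sum_{j=1}^n\varphi(\lambda_j(M))-\sum_{j=1}^n\varphi(\lambda_j(N))\Big|
\le2\rho^2\|\Delta\varphi\|_\infty\Big(rH+\frac{n\eps}{\rho}+\frac{n\eps^2}{\rho^2}H+n\sqrt\beta\,\log\frac{eT}{\rho}\Big).
\]
\end{theorem}

\begin{theorem}[Pairing principle]\label{thm:pair}
Suppose that $\|M\|,\|N\|\le R$, that $D=B(0,R+1)$, and that $\eps\le1$. Then, for a constant $C_R$ depending only on $R$,
\[
d_2(M,N)^2\le C_R\Big(\Big(\frac rn+\eps^2\Big)\log\frac e\tau+\eps+\sqrt\beta\Big).
\]
\end{theorem}

For a Toeplitz matrix $A$ truncated at $k$, we always take $N$ to be the circulant $f(S)$. Here $S$ is the cyclic shift, $Se_i=e_{i+1}$ with indices modulo $n$. Since $S$ is unitary and its eigenvalues are the $n$-th roots of unity, $N$ is normal and its eigenvalues are the classical locations. Rows $k+1,\dots,n-k$ of $A$ and $N$ coincide, and both matrices are linear combinations of contractions with coefficients $a_j$. Hence
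\begin{equation}\label{eq:circ}
\rank(A-N)\le2k,\qquad\|A\|,\|N\|\le\sum_{|j|\le k}|a_j|.
\end{equation}
Together with \eqref{eq:weyl}, the rank bound shows that for any matrix $X$,
\begin{equation}\label{eq:r}
M=A+X\quad\Longrightarrow\quad r\le2k+\#\{j:s_j(X)>\eps\}.
\end{equation}

Finally, we record the published estimates needed for specific ensembles.

\begin{theorem}[Norm and least singular value bounds]\label{thm:lsv}
\leavevmode
\begin{enumerate}[(a)]
\item {\rm(\cite[Theorem 2.1]{TV}, \cite[Theorem 1.1]{RV})} Let $E$ be either Haar unitary, or a matrix of iid copies of a fixed complex random variable with mean zero and unit variance. For all $K,\kappa>0$ there are $b,C>0$ such that $\Prob(s_n(X+E)\le n^{-b})\le Cn^{-\kappa}$ for all $n\ge2$ and all deterministic $X$ with $\|X\|\le n^K$.
\item {\rm(\cite[Theorem 4.4.5]{V})} There is an absolute constant $K_0$ such that a matrix $E$ of independent uniform signs has $\|E\|\le K_0\sqrt n$ with probability at least $1-2e^{-n}$.
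\end{enumerate}
\end{theorem}

\subsection{Overview of the method}

By Green's formula, Theorem \ref{thm:compare} reduces to an $L^1$ bound on the difference of the log-determinants of $M-z$ and $N-z$. The singular values of these two matrices agree up to a shift of $r$ in the index and an error of $\eps$ in the value. Because $N$ is normal, the singular values of $N-z$ are the distances $|z-\lambda_j(N)|$. The errors can therefore be integrated over $z$ one eigenvalue at a time, with no information about where the eigenvalues lie.

For Theorem \ref{thm:pair}, note that $\|M\|_2^2-\sum_j|\lambda_j(M)|^2$ is the squared norm of the off-diagonal part of a Schur form of $M$. So if $\sum_j|\lambda_j(M)|^2$ is close to its value for $N$, then $M$ is close to a normal matrix \emph{with the same eigenvalues as $M$}, and the Hoffman--Wielandt inequality applies.

\subsection{Related works}

The closest work is \cite{OW}, from which we take the statements and the comparison with a circulant. Studying eigenvalues through the singular values of $M-z$ is Girko's method; see \cite{BC}. Pointwise approximations of noisy log-determinants by truncated products of singular values appear in \cite{BPZ1,VZ} and \cite[Section 2]{OW}, and Theorem \ref{thm:compare} is an integrated estimate of the same kind. The use of the square integrability of the logarithm to discard a small set of $z$ comes from the replacement principle of Tao and Vu \cite{TV2}.

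The departure from normality is due to Henrici \cite{H}. Combining Schur's form with the Hoffman--Wielandt inequality is a standard device in matrix perturbation theory; see \cite{Sun} and \cite[Theorem 3.6]{XZ}. The bound of \cite{Sun} is used in \cite{OW} for the small-norm step of the local law. What we add is the control of the departure from normality by a single linear statistic.

Other approaches to noisy Toeplitz matrices use determinant expansions \cite{BPZ2} or Grushin problems \cite{SV,BVZ}. The survey \cite{B} describes the field and proves limit theorems for continuous symbols.

\section{Limiting empirical spectral measure}\label{sec:esm}

We begin with the qualitative result. It is \cite[Theorem 3.1]{OW}, where the stronger condition $\sum_j|ja_j|<\infty$ is assumed.

\begin{theorem}\label{thm:esm}
Suppose that $\sum_j|a_j|<\infty$, that $k_n\to k\in[0,\infty]$, and that $k_n=o(n/\log n)$. Let $A$ be the Toeplitz matrix truncated at $k_n$, and let $M=A+n^{-\alpha-\gamma}E$ with $\alpha\ge0$ and $\gamma>0$. Assume that the random matrix $E$ satisfies the following:
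\begin{enumerate}[(i)]
\item for some $K>0$, we have $\|E\|\le Kn^\alpha$ with probability $1-o(1)$;
\item for almost every $z\in\C$ there is $\kappa_z>0$ with $\Prob(s_n(M-z)\le n^{-\kappa_z})=o(1)$.
\end{enumerate}
Then $\mu_M$ converges weakly in probability to the law of $\sum_{|j|\le k}a_jU^j$.
\end{theorem}

\begin{proof}
Choose $b_n\to\infty$ so slowly that $b_n(k_n/n+n^{-2\gamma})\log n\to0$. Take $R=\sum_j|a_j|+K$, $\eps=Kn^{-\gamma}$ and $\tau=n^{-b_n}$ in Theorem \ref{thm:pair}. On the event in (i), we have $\|M\|,\|N\|\le R$ and $r\le2k_n$, by \eqref{eq:circ} and \eqref{eq:r}. By (ii), \eqref{eq:fubini} and dominated convergence, $\E\beta\to0$. Hence $d_2(M,N)\to0$ in probability, and so $W_1(\mu_M,\mu_N)\to0$ in probability. The truncated symbols converge uniformly on the unit circle to the continuous function $\sum_{|j|\le k}a_j\omega^j$. Therefore $\mu_N$ converges weakly to the stated law, by convergence of Riemann sums.
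\end{proof}

\section{Pairing and a rate of convergence}\label{sec:rate}

When the hypotheses are quantitative, the same argument gives a rate.

\begin{theorem}\label{thm:rate}
Fix $k$ and $\{a_j\}_{|j|\le k}$, and let $A$ be the corresponding Toeplitz matrix, with symbol $f$. Fix $\alpha\ge0$ and $\gamma,\delta,\kappa,K>0$. Put $M=A+n^{-\alpha-\gamma}E$ and $R=\sum_{|j|\le k}|a_j|+K$. Assume that the random matrix $E$ satisfies
\[
\Prob(\|E\|>Kn^\alpha)=O(n^{-\delta}),\qquad\sup_{|z|\le R+1}\Prob\big(s_n(M-z)\le n^{-\kappa}\big)=O(n^{-\delta}).
\]
Let $\eta_n:=n^{-1}\log n+n^{-\gamma}+n^{-\delta/4}$, and let $\mu$ be the law of $f(U)$. Then for each $p\ge1$, with probability $1-O(n^{-\delta/2})$,
\[
\min_\sigma\Big(\frac1n\sum_{j=1}^n|\lambda_j(M)-\lambda'_{\sigma(j)}|^p\Big)^{1/p}=O\big(\eta_n^{1/\max\{p,2\}}\big),\qquad W_1(\mu_M,\mu)=O\big(\eta_n^{1/2}\big).
\]
\end{theorem}

This contains \cite[Theorem 4.1]{OW}, without the hypothesis made there on the number of classical locations in thin rectangles. It does not reach the rate $\log n/n$ that is conjectured there for $W_1$ under Gaussian noise.

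\begin{proof}
Take $\eps=Kn^{-\gamma}$ and $\tau=\min\{\eps,n^{-\kappa}\}$ in Theorem \ref{thm:pair}. By \eqref{eq:fubini}, $\E\beta=O(n^{-\delta})$. So with probability $1-O(n^{-\delta/2})$ we have both $\beta\le n^{-\delta/2}$ and $\|E\|\le Kn^\alpha$. On this event $\|M\|,\|N\|\le R$ and $r\le2k$, and therefore $d_2(M,N)^2=O(\eta_n)$. The first claim follows, since $d_p\le d_2$ for $p\le2$ and $d_p^p\le(2R)^{p-2}d_2^2$ for $p\ge2$.

For the second claim, $W_1(\mu_M,\mu_N)\le d_2(M,N)$. Since $f$ is Lipschitz on the unit circle, rounding $U$ to the nearest $n$-th root of unity shows that $W_1(\mu_N,\mu)=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Theorem \ref{thm:rate} with $\alpha=1/2$, $\delta=4$, and $\gamma-1/2$ in place of $\gamma$. Its hypotheses hold by Theorem \ref{thm:lsv}, because $s_n(M-z)=n^{-\gamma}s_n(n^\gamma(\J-z)+E)$.
\end{proof}

\section{A deterministic bound for inliers}\label{sec:det}

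As in \cite[Section 5]{OW}, the point here is that an eigenvector for a small eigenvalue must be concentrated on its first coordinate. Normalizing it in $\ell^1$ makes this immediate.

\begin{proposition}\label{prop:inlier}
Let $E$ be any $n\times n$ matrix with entries $\pm1$, and suppose that $\delta>0$ satisfies $2n\delta+4^{-n}/\delta<1/6$. Then $\J+\delta E$ has no eigenvalue with $|z|\le1/4$.
\end{proposition}

\begin{proof}
Suppose that $(\J+\delta E)x=zx$ with $|z|\le1/4$ and $\sum_i|x_i|=1$. Set $y=Ex$ and $x_{n+1}=0$. Then $|y_i|\le1$, and
\[
x_{i+1}=zx_i-\delta y_i\qquad(1\le i\le n).
\]
Summing absolute values gives $1-|x_1|\le1/4+n\delta$. Hence
\[
|y_n|\ge|x_1|-(1-|x_1|)\ge1/2-2n\delta .
\]
Multiplying the $i$-th equation by $z^{n-i}$ and summing gives $\delta\sum_iz^{n-i}y_i=z^nx_1$. Hence
\[
|y_n|\le4^{-n}/\delta+\sum_{j\ge1}4^{-j}=4^{-n}/\delta+1/3 .
\]
These two bounds contradict the assumption on $\delta$.
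\end{proof}

For $\delta=n^{-\gamma}$ with $\gamma>1$, the assumption holds for all large $n$. This proves the second claim of Theorem \ref{thm:main}(iv).

The assumption also holds throughout the explicit range $\gamma\ge5$, $n\ge2\gamma\log\gamma$ of \cite[Proposition 5.1]{OW}. Indeed, in that range $2n^{1-\gamma}\le2\cdot17^{-4}$ and $n^\gamma4^{-n}\le(2\gamma^{1-2\log4}\log\gamma)^\gamma\le5^{-5}$.

\section{Local law}\label{sec:local}

In our last theorem the bandwidth and the scale may both vary with $n$.

\begin{theorem}[Local law]\label{thm:local}
Fix $K,\kappa,\gamma>0$ and a smooth, compactly supported $\varphi:\C\to\C$. Let $A$ be a Toeplitz matrix truncated at $k<n/2$ with all $|a_j|\le K$, and let $E$ be as in Theorem \ref{thm:lsv}(a). Let $|z_0|\le K$ and $n^{-K}\le\rho\le n^K$, and put $\psi(z)=\varphi((z-z_0)/\rho)$. Then with probability at least $1-Cn^{-\kappa}$,
\begin{equation}\label{eq:local}
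\Big|\sum_{j=1}^n\psi\big(\lambda_j(A+n^{-\gamma}E)\big)-\sum_{j=1}^n\psi(\lambda_j')\Big|
\le C\Big(k\log n+\frac{n^{1-\gamma}}{\rho}\min\big\{\|E\|_2,\ \|E\|\log n\big\}\Big).
\end{equation}
The constant $C$ depends only on $K,\kappa,\gamma,\varphi$ and, in the iid case, the law of the entries.
\end{theorem}

Take $\rho=n^{-a}(\log n)^{a'}$ with $a,a'\ge0$, and keep only $\|E\|_2$ in the minimum. This gives the error $C(k\log n+n^{a+1-\gamma}\|E\|_2)$ of \cite[Theorem 6.1]{OW}, for both rescalings considered there.

\subsection{Proof of Theorem \ref{thm:local}}

After dilating $\varphi$, multiplying $\rho$ by a constant and increasing $K$, we may assume that $\psi$ is supported in $D=B(z_0,\rho)$. Note that $\rho^2\|\Delta\psi\|_\infty=\|\Delta\varphi\|_\infty$. Put
\[
M=A+n^{-\gamma}E,\qquad x=n^{-\gamma}\|E\|/\rho,\qquad y=n^{-\gamma}\|E\|_2/\rho,
\]
so that $x\le y$. Let $L$ denote the left side of \eqref{eq:local}. We must show that $L=O(k\log n+nx\log n)$ and that $L=O(k\log n+ny)$.

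If $k=0$, then every eigenvalue of $M$ is within $\rho x$ of $a_0$, so $L=O(nx)$. If $x\ge1$, then $L\le2n\|\varphi\|_\infty=O(nx)$. We may therefore take $k\ge1$ and consider only outcomes with $x<1$. For these, \eqref{eq:circ} allows us to take $T=n^{K+2}$ in Theorem \ref{thm:compare}.

Apply Theorem \ref{thm:lsv}(a) to $X=n^\gamma(A-z)$. It gives $b\ge K+1$ such that $\tau:=n^{-b}$ satisfies $\Prob(s_n(M-z)<\tau)=O(n^{-\kappa-2})$, uniformly for $z\in D$. By \eqref{eq:fubini} and Markov's inequality, $\beta\le n^{-2}$ with probability $1-O(n^{-\kappa})$. On this event both $H$ and $n\sqrt\beta\log(eT/\rho)$ are $O(\log n)$. The rest of the proof is deterministic.

For an integer $m\ge0$, let $\theta=\min\{x,\,y/\sqrt{m+1}\}$ and $\eps=\rho(\theta+1/n)\ge\tau$. At most $m$ singular values of $n^{-\gamma}E$ exceed $\rho\theta$, so $r\le2k+m$ by \eqref{eq:r}. Theorem \ref{thm:compare} now gives
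\[
L=O\big((k+m)\log n+n\theta+n\theta^2\log n\big).
\]
With $m=0$ we have $\theta=x<1$, which yields the first bound. With $m=\lfloor ny/\log n\rfloor$ we have $m\log n\le ny$, $n\theta\le ny$, and $n\theta^2\log n\le y\log^2n=O(ny)$, which yields the second. \qed

\subsection{Completion of the proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:lsv}(b), we may work on the event $\|E\|\le K_0\sqrt n$. For $A=\J$, the right side of \eqref{eq:local} is then
\begin{equation}\label{eq:Jerror}
O\big((1+n^{3/2-\gamma}/\rho)\log n\big).
\end{equation}
Taking $\rho=n^{-a}$ proves (i). The first claim of (iv) follows from (i) with $a=0$ and $z_0=0$. For this, choose $\varphi\ge0$ equal to $1$ on $|z|\le r_0$ and supported in $B(0,1)$, so that it vanishes at the roots of unity.

For (iii), fix $\varphi\ge0$ equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. Let $\rho=\ell\log n/n$ for a constant $\ell\ge1$. Apply Theorem \ref{thm:local} with $K=1$ and $\kappa=2$ at each of the $n$ roots of unity $z_0$, and take a union bound. Since $\gamma\ge5/2$, the error \eqref{eq:Jerror} is at most $C'\log n$, where $C'$ does not depend on $\ell$. On the other hand, $B(z_0,\rho/2)$ contains at least $n\rho/(4\pi)=\ell\log n/(4\pi)$ roots of unity. If $\ell>4\pi C'$, it follows that $\sum_j\psi(\lambda_j)>0$, so each disk $B(z_0,\rho)$ contains an eigenvalue. \qed

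\appendix

\section{Proofs of Theorems \ref{thm:compare} and \ref{thm:pair}}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:compare}}

Write $\langle\cdot\rangle$ for the average over $z\in D$, and let
\[
u(z)=\log|\det(M-z)|-\log|\det(N-z)|.
\]
By Green's formula $\varphi(\lambda)=\frac1{2\pi}\int\Delta\varphi(z)\log|z-\lambda|\,d^2z$, the quantity to be bounded is at most $\frac12\rho^2\|\Delta\varphi\|_\infty\langle|u|\rangle$. It therefore suffices to prove that
\begin{equation}\label{eq:L1}
\langle|u|\rangle\le rH+\frac{4n\eps}{\rho}+\frac{4n\eps^2}{\rho^2}H+2n\sqrt\beta\,\log\frac{eT}\rho .
\end{equation}
A nonincreasing function of $|z-\lambda|$ has its largest average when $\lambda$ is the center of $D$. So for every $\lambda\in\C$,
\begin{equation}\label{eq:avg}
\Big\langle\frac1{|z-\lambda|}\Big\rangle\le\frac2\rho,\qquad
\big\langle\mathbf 1_{|z-\lambda|\le2\eps}\big\rangle\le\frac{4\eps^2}{\rho^2},\qquad
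\Big\langle\log_+^2\frac{\rho}{|z-\lambda|}\Big\rangle\le\frac12 .
\end{equation}
Let $P=\{z\in D:s_n(M-z)<\tau\}$. We bound $u$ separately off $P$ and on $P$.

Suppose first that $z\in D\setminus P$ is not an eigenvalue of $N$. Put $x_j=s_j(M-z)\in[\tau,T]$ and $t_j=s_j(N-z)\in(0,T]$. By \eqref{eq:weyl} and the definition of $r$,
\[
x_{j+r}\le t_j+\eps,\qquad t_{j+r}-\eps\le x_j\qquad(1\le j\le n-r).
\]
For real $t$, let $g(t)=\log\min\{T,\max\{t,\tau\}\}$. This function is nondecreasing, any two of its values differ by at most $H$, and $g(x_j)=\log x_j$. Comparing $n-r$ pairs of terms by monotonicity, and the remaining $r$ pairs trivially, we get
\begin{equation}\label{eq:sandwich}
\sum_{j=1}^ng(t_j-\eps)-rH\le\sum_{j=1}^n\log x_j\le\sum_{j=1}^ng(t_j+\eps)+rH .
\end{equation}
Moreover, for $0<t\le T$,
\begin{equation}\label{eq:g}
|g(t\pm\eps)-\log t|\le\frac{2\eps}t+H\,\mathbf 1_{t\le2\eps}.
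\end{equation}
Indeed, if $t>2\eps$, then $g(t\pm\eps)$ lies between $\log(t-\eps)$ and $\log(t+\eps)$, and the logarithm is $(2/t)$-Lipschitz on $[t/2,\infty)$. If $t\le2\eps$, then $|g(t\pm\eps)-g(t)|\le H$ and $|g(t)-\log t|=\log_+(\tau/t)\le\eps/t$.

Since $N$ is normal, the $t_j$ are the numbers $|z-\lambda_j(N)|$ in some order. Thus \eqref{eq:sandwich} and \eqref{eq:g} give
\[
|u(z)|\le rH+\sum_{j=1}^n\Big(\frac{2\eps}{|z-\lambda_j(N)|}+H\,\mathbf 1_{|z-\lambda_j(N)|\le2\eps}\Big).
\]
By \eqref{eq:avg}, the set $D\setminus P$ contributes at most the first three terms of \eqref{eq:L1}.

To handle $P$, note that every eigenvalue $\lambda$ of $M$ or $N$ satisfies $|z-\lambda|\le T$ on $D$. In particular $T\ge\rho$, and
\[
0\le\log\frac T{|z-\lambda|}\le\log\frac T\rho+\log_+\frac\rho{|z-\lambda|}.
\]
By \eqref{eq:avg}, this function has root mean square at most $\log(eT/\rho)$ on $D$. Now $u$ is a signed sum of $2n$ such functions. The Cauchy--Schwarz inequality gives $\langle|u|\mathbf 1_P\rangle\le2n\sqrt\beta\log(eT/\rho)$, which completes the proof of \eqref{eq:L1}. \qed

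\subsection{Proof of Theorem \ref{thm:pair}}

Write $M=V(\Lambda+Q)V^*$ in Schur form, with $V$ unitary, $\Lambda$ diagonal and $Q$ strictly upper triangular. The matrix $V\Lambda V^*$ is normal and has the same eigenvalues as $M$. By the Hoffman--Wielandt inequality,
\[
n\,d_2(M,N)^2\le\|V\Lambda V^*-N\|_2^2\le2\|M-N\|_2^2+2\|Q\|_2^2 .
\]
Here $\|Q\|_2^2=\|M\|_2^2-\sum_j|\lambda_j(M)|^2$. We also have $\|N\|_2^2=\sum_j|\lambda_j(N)|^2$, since $N$ is normal. Expanding $\|M-N\|_2^2$, we obtain
\[
n\,d_2(M,N)^2\le4\Re\tr\big(M^*(M-N)\big)+2\Big(\sum_{j=1}^n|\lambda_j(N)|^2-\sum_{j=1}^n|\lambda_j(M)|^2\Big).
\]
The first term is at most $4R\sum_js_j(M-N)\le4R(2Rr+n\eps)$. For the second, apply Theorem \ref{thm:compare} with $\rho=R+1$ and $T=2R+1$ to a fixed smooth $\varphi$ that is supported in $D$ and equals $|z|^2$ for $|z|\le R$. Since $H=O_R(\log(e/\tau))$, dividing by $n$ gives the claim. \qed

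\end{document}
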